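\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=1.03in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor}
\usepackage[colorlinks=true,linkcolor=blue!50!black,
  citecolor=blue!50!black,urlcolor=blue!50!black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\F}{\mathbf F}
\newcommand{\I}{\mathcal I}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fe}{\mathfrak e}
\newcommand{\m}{\mathfrak m}

\title[Noetherian PI algebras and representability]{An Artinian PI algebra that is not representable}
\author{Claude}
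\date{Autonomous unpublished manuscript}

\begin{document}
\raggedbottom
\begin{abstract}
An Artinian PI algebra of length two need not embed in a matrix ring over a
field. This settles the representability question for Noetherian PI algebras.
We also prove that a left Noetherian PI algebra has such an embedding exactly
when its inner derivations span a finitely generated left module.
\end{abstract}
\maketitle

\section{The representability question and its known cases}

Let \(R\) be an associative unital algebra over a field \(k\). It is a
\emph{PI algebra} if it satisfies a nonzero polynomial identity, and it is
\emph{representable} if it embeds as a ring in \(M_n(L)\) for some \(n\) and
some field \(L\). Every representable algebra is PI. The representability
question asks whether the converse holds for Noetherian algebras. Embeddings
in matrices over arbitrary commutative rings give a weaker notion, which is
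not considered here.

The converse fails without the Noetherian hypothesis \cite{Small}, and it
fails for finite rings that contain no field \cite{Bergman}. In the positive
direction, Anan'in \cite{Ananin} proved in 1992 that every finitely generated
Noetherian PI algebra is representable. Rowen and Small \cite{RS} proved the
same for Noetherian algebras that are finite modules over their centers.

In 2020 Greenfeld and Rowen \cite[Theorem~2.1]{GR} extended the latter result.
Their theorem covers, for instance, left Noetherian algebras that are finite
over a commutative subalgebra isomorphic to the quotient by the nilradical.
They record that the question remained open even for Artinian algebras
\cite[Section~1]{GR}. They also give a semiprimary PI algebra that is not
representable, but it is not Noetherian. We show that the answer is negative
over every field. Below, \(\Omega\) denotes K\"ahler differentials and
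\([x,y]=xy-yx\).

\begin{theorem}\label{thm:example}
Let \(K/k\) be a field extension with \(\dim_K\Omega_{K/k}=\infty\), such as
the rational function field \(k(t_1,t_2,\ldots)\). There is a local
self-injective \(k\)-algebra with residue field \(K\), of length two on each
side, which satisfies the identity \([[x,y],z]=0\) and is not representable.
\end{theorem}

The obstruction behind this example is the only one. For \(b\in R\) let
\(\ad b\) be the map \(x\mapsto[b,x]\). The maps \(R\to R\) form a left
\(R\)-module under \((c\varphi)(x)=c\varphi(x)\), and we put
\[
   \I(R)=\sum_{b\in R}R\cdot\ad b .
\]
For a prime ideal \(P\), let \(K_P\) be the fraction field of the center of
\(R/P\).

\begin{theorem}\label{thm:criterion}
Let \(R\) be a left Noetherian PI algebra over a field \(k\), with center
\(C\).
\begin{enumerate}
\item \(R\) is representable if and only if the left \(R\)-module \(\I(R)\)
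is finitely generated.
\item If \(\dim_{K_P}\Omega_{K_P/C}<\infty\) for every prime \(P\), then
\(R\) is representable.
\item If \(k\) is perfect and \(R\) is representable, then \(R\) embeds as a
\(k\)-algebra in a matrix ring over an extension field of \(k\).
\end{enumerate}
\end{theorem}

The hypothesis of (2) holds when \(R\) is finitely generated over \(k\) or
finite over \(C\), so it includes the cases treated in \cite{Ananin} and
\cite{RS}. In characteristic zero it holds for every \(R\) of finite
Gelfand--Kirillov dimension.

Our construction shares two ingredients with Tran's solution of Heinzer's question on
divisorial domains \cite{Tran}. He uses infinitely many independent
differentials to prescribe the values of a derivation, and obtains
self-injective rings as square-zero extensions by an injective hull
\cite[Lemmas~2.1 and~3.1]{Tran}. We prescribe values that are themselves
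derivations. Where Tran passes to a kernel, we use the resulting Hochschild
cocycle to twist the square-zero extension directly, as in a first-order
deformation. The linear algebra that rules out an embedding is the familiar
argument by which infinite extraspecial groups are not linear.

\section{A derivation whose values are derivations}

\begin{lemma}\label{lem:necessary}
If \(R\) is representable, then \(\I(R)\) embeds in a free left \(R\)-module
of finite rank. In particular it is finitely generated when \(R\) is also left
Noetherian.
\end{lemma}

\begin{proof}
Let \(R\subseteq M_n(L)\), and choose \(x_1,\ldots,x_m\in R\) with the same
\(L\)-span as \(R\). Every \(\varphi\in\I(R)\) has the form
\(x\mapsto\sum_jc_j[b_j,x]\), so it is the restriction of an \(L\)-linear
operator on \(M_n(L)\). Hence the \(R\)-linear map
\(\varphi\mapsto(\varphi(x_1),\ldots,\varphi(x_m))\in R^m\) is injective.
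\end{proof}

Let \(K/k\) be as in Theorem~\ref{thm:example}, and choose
\(t_1,t_2,\ldots\in K\) whose differentials are linearly independent. Given
any sequence \(e_1,e_2,\ldots\) in a \(K\)-vector space \(E\), the assignment
\(dt_i\mapsto e_i\) extends to a linear map \(\Omega_{K/k}\to E\). As in
\cite[Lemma~2.1]{Tran}, this yields a \(k\)-derivation \(K\to E\) taking
\(t_i\) to \(e_i\).

We use this twice. With \(E=K\), choose derivations \(\partial_j\) such that
\(\partial_j(t_j)=1\) and \(\partial_j(t_i)=0\) for \(i\ne j\). With
\(E=\Der_k(K)\), choose a derivation \(\delta\) such that
\[
   \delta(t_{2i})=\partial_{2i-1},\qquad \delta(t_{2i-1})=0\qquad(i\ge1).
\]
Then \(\pi(a,b)=\delta(a)(b)\) is a \(k\)-derivation in each variable. On the
additive group \(R=K\oplus K\varepsilon\) define
\[
   (a+u\varepsilon)(b+v\varepsilon)=ab+\bigl(av+ub+\pi(a,b)\bigr)\varepsilon .
\]
Associativity amounts to the equality
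\(c\pi(a,b)+\pi(ab,c)=a\pi(b,c)+\pi(a,bc)\). By the product rule, both sides
equal \(a\pi(b,c)+b\pi(a,c)+c\pi(a,b)\). Since \(\pi\) vanishes when either
argument lies in \(k\), we obtain a unital \(k\)-algebra.

The ideal \(J=K\varepsilon\) is central and has square zero, and \(R/J=K\).
Thus \(R\) is local, its only one-sided ideals are \(0\), \(J\) and \(R\), and
all its commutators are central. A left or right module homomorphism
\(J\to R\) has image in \(J\), so it is multiplication by an element of \(R\).
By Baer's criterion \(R\) is self-injective on both sides.

Every map in \(\I(R)\) takes values in \(J\), so \(\I(R)\) is a vector space
over \(R/J=K\). The commutator \([t_{2i},t_{2j-1}]\) equals \(\varepsilon\)
for \(i=j\) and zero otherwise. The maps \(\ad t_{2i}\) are therefore linearly
independent, and \(\I(R)\) is not finitely generated. By
Lemma~\ref{lem:necessary}, \(R\) is not representable, which completes the
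proof of Theorem~\ref{thm:example}.

\section{Embeddings of all finitely generated modules}

Throughout this section \(k\) is perfect, and \(R\) is a left Noetherian PI
algebra over \(k\) with center \(C\). Fix an algebraically closed extension
\(L\) of \(k\) large enough that every \(K_P\) has a \(k\)-embedding in \(L\).
Write \(X_L=X\otimes_kL\). An \(L\)-vector space is called \emph{finite} if
its dimension is finite, and a subspace is \emph{cofinite} if its codimension
is finite. Modules are left modules.

We look for a finite \(R_L\)-module that contains a copy of \(R\). The ring
\(R_L\) need not be Noetherian, so we need a substitute for the Artin--Rees
lemma. It rests on the following commutative statement.

\begin{lemma}\label{lem:sym}
Let \(K\) be an extension field of \(k\). Every cofinite ideal \(\fc\) of
\(K_L\) contains a cofinite ideal \(\fd\) for which multiplication
\(\Sym^2_{K_L}(\fd)\to\fd^2\) is an isomorphism.
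\end{lemma}

\begin{proof}
We may assume \(\fc\ne K_L\). Then \(K_L/\fc\) is a finite product of finite
local \(L\)-algebras. A factor of embedding dimension \(n\) is a quotient of
\(L[x_1,\ldots,x_n]/(x_1^N,\ldots,x_n^N)\) for some \(N\ge2\). Let \(B\) be
the product of these complete intersections. The kernel of \(B\to K_L/\fc\)
lies in the square of the radical of \(B\).

As \(k\) is perfect, \(K/k\) is separable and hence formally smooth
\cite[Theorems~26.3 and~26.9]{Matsumura}. So \(K_L\to K_L/\fc\) lifts to an
\(L\)-algebra map \(f:K_L\to B\). It is onto modulo the square of the
nilpotent radical, hence onto. Put \(\fd=\ker f\subseteq\fc\).

The ring \(K_L\) is the directed union of the rings \(K'_L\), where \(K'/k\)
runs over the finitely generated subextensions with \(f(K'_L)=B\). Each
\(K'_L\) is a localization of a smooth \(L\)-algebra, so it is Noetherian and
regular. The kernel of a surjection from a regular local ring onto a complete
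intersection is generated by a regular sequence
\cite[Theorem~21.2]{Matsumura}. Thus \(\fd'=\fd\cap K'_L\) is locally either
the unit ideal or generated by a regular sequence. The symmetric and ordinary
powers of such an ideal agree \cite{Micali}, so
\(\Sym^2_{K'_L}(\fd')\simeq(\fd')^2\). Taking the direct limit gives the
assertion.
\end{proof}

Let \(P\) be a prime of \(R\). Put \(A=R/P\), let \(Z\) be its center, and
write \(S=Z\setminus\{0\}\) and \(K=K_P\). By Posner's theorem
\cite[Theorem~13.6.5]{MR}, \(A\) is a subring of \(D=S^{-1}A\), which is a
central simple algebra of finite dimension over \(K\).

\begin{proposition}\label{prop:prime}
Assume that \(\I(R)\) is finitely generated or that
\(\dim_K\Omega_{K/C}<\infty\). Let
\[
   0\longrightarrow Y\longrightarrow W\stackrel{q}{\longrightarrow}A_L
   \longrightarrow0
\]
be an exact sequence of \(R_L\)-modules with \(Y\) finite. Then there are
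\(c\in S\) and a cofinite submodule \(W_0\) of \(q^{-1}(cA_L)\) such that
\(W_0\cap Y=0\).
\end{proposition}

\begin{proof}
Put \(U=\{v\in W\mid Pv=0\}\) and \(Y_0=U\cap Y\). Both are \(A_L\)-modules.
We have \(PW\subseteq Y\). If \(p_1,\ldots,p_r\) generate \(P\) as a left
ideal, then \(U\) is the kernel of the \(L\)-linear map \(W\to Y^r\),
\(v\mapsto(p_iv)_i\). So \(U\) is cofinite in \(W\), and
\[
   \fb=\{z\in Z_L\mid z\in q(U),\ zY_0=0\}
\]
is a cofinite ideal of \(Z_L\). For \(z,z'\in\fb\) set
\[
   \mu(z,z')=zv,\qquad\text{where }v\in U\text{ and }q(v)=z'.
\]
This does not depend on \(v\), because \(zY_0=0\). The map \(\mu\) is
\(Z_L\)-bilinear, and \(q(\mu(z,z'))=zz'\).

Now invert \(S\). If \(M\) is a finite \(Z_L\)-module, then each element of
\(S\) acts injectively, hence bijectively, on the image of \(M\) in
\(S^{-1}M\). So \(M\to S^{-1}M\) is onto. Its kernel is finite and is
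therefore killed by a single element of \(S\). In particular \(S^{-1}Y_0\) is
finite, and cofinite ideals of \(Z_L\) extend to cofinite ideals of \(K_L\).
The formula above extends \(\mu\) to a \(K_L\)-bilinear map on \(S^{-1}\fb\)
with values in \(S^{-1}U\). We claim that \(\mu\) is symmetric on some
cofinite ideal \(\fc\subseteq S^{-1}\fb\) of \(K_L\). To prove this, fix
\(w\in W\) with \(q(w)=1\), let \(G\subseteq R\) be the preimage of \(Z\), and
write \(\bar g\in Z_L\) for the image of \(g\in G_L\).

Suppose first that \(\I(R)\) is finitely generated. For \(g\in G_L\) we have
\([g,R_L]\subseteq P_L\), so there is an \(L\)-linear map
\[
   \theta_g:R_L\longrightarrow Y,\qquad x\longmapsto[g,x]w .
\]
Since \(R\) is left Noetherian, the submodule \(\sum_{g\in G}R\cdot\ad g\) of
\(\I(R)\) is generated by finitely many \(\ad g_j\) with \(g_j\in G\). Every
\(\theta_g\) then lies in the finite space
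\(\sum_j\End_L(Y)\circ\theta_{g_j}\). Hence
\[
   H=\{g\in G_L\mid\theta_g=0,\ gY=0\}
\]
is cofinite in \(G_L\). If \(g\in H\) and \(p\in P\), then
\(pgw=gpw\in gY=0\). So \(gw\) is an element of \(U\) lifting \(\bar g\), and
\(\bar g\in\fb\). For \(g,g'\in H\) we get
\[
   \mu(\bar g,\bar g')=gg'w=g'gw=\mu(\bar g',\bar g).
\]
By bilinearity, the ideal \(\fc\) of \(K_L\) generated by the image of \(H\)
has the required properties.

Suppose instead that \(\dim_K\Omega_{K/C}<\infty\). Let \(\fe\) be the
annihilator of \(Y\) in \(C_L\), a cofinite ideal. For \(e\in\fe\) we again
have \(ew\in U\) and \(\bar e\in\fb\). If \(z\in\fb\) has lifts \(v\in U\) and
\(g\in G_L\), then
\[
   \mu(\bar e,z)-\mu(z,\bar e)=e(v-gw)\in eY=0 .
\]
The bilinear map \(\mu(z,z')-\mu(z',z)\) on \(\fb\) takes values in \(Y_0\),
which \(\fb\) kills, so it also vanishes for \(z\in\fb^2\). Thus \(\mu\) is
symmetric on \(\fc=\fe K_L+S^{-1}\fb^2\). It remains to see that
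\(Q=K_L/\fc\) is finite. It is finite modulo a square-zero ideal, so it is a
finite product of local \(L\)-algebras with residue field \(L\) and nilpotent
maximal ideal. Put \(C'=C_L/\fe\). In the exact sequence
\[
   \Omega_{C'/L}\otimes_{C'}Q\longrightarrow\Omega_{Q/L}
   \longrightarrow\Omega_{Q/C'}\longrightarrow0
\]
the outer modules are finitely generated, since \(C'\) is finite and
\(\Omega_{Q/C'}\) is a quotient of \(\Omega_{K/C}\otimes_KQ\). So
\(\m/\m^2\simeq\Omega_{Q/L}\otimes_QQ/\m\) is finite for every maximal ideal
\(\m\) of \(Q\). Hence \(Q\) is finite, and the claim holds in both cases.

Choose \(\fd\subseteq\fc\) as in Lemma~\ref{lem:sym}. By symmetry, \(\mu\)
induces a \(K_L\)-linear map \(\fd^2\to S^{-1}U\) that lifts the inclusion
\(\fd^2\subseteq D_L\). Since \(D_L\) is free over \(K_L\), we have
\(\fd^2D_L=D_L\otimes_{K_L}\fd^2\). The map therefore extends to a
\(D_L\)-linear section of \(q\) over \(\fd^2D_L\). Its image \(N\) satisfies
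\(N\cap S^{-1}Y_0=0\).

Let \(V\) be the preimage of \(\fd D_L\) in \(S^{-1}U\). It contains \(N\),
and it is cofinite because \(\Lambda=D_L/\fd D_L\) is finite. As a
\(D_L\)-module, \(V\) is generated by \(S^{-1}Y_0\) and by lifts of elements
of \(\fd\). The definition of \(\mu\) gives \(\fd V\subseteq N\), so \(V/N\)
is a \(\Lambda\)-module. Choose an \(L\)-linear map \(\varphi\) from \(V/N\)
to a finite space which is injective on the image of \(S^{-1}Y_0\). Then
\[
   V_0=\{v\in V\mid\varphi(\Lambda(v+N))=0\}
\]
is a cofinite submodule of \(V\) with \(V_0\cap S^{-1}Y_0=0\).

The preimage \(U_0\) of \(V_0\) in \(U\) is cofinite in \(U\), and so in
\(W\). The intersection \(U_0\cap Y\) lies in the kernel of
\(Y_0\to S^{-1}Y_0\), so some \(c\in S\) kills it. Put \(W_0=cU_0\), which is
a submodule because \(c\) is central in \(A_L\). If \(u\in U_0\) and
\(cu\in Y\), then \(cq(u)=0\). As \(c\) is not a zero divisor in \(A_L\), it
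follows that \(u\in Y\) and \(cu=0\). Thus \(W_0\cap Y=0\). Lastly,
\(q(W_0)=cq(U_0)\) is cofinite in \(cA_L\) and \(Y\) is finite, so \(W_0\) is
cofinite in \(q^{-1}(cA_L)\).
\end{proof}

Call a finitely generated \(R\)-module \(X\) \emph{good} if it has the
following two properties.
\begin{enumerate}
\item[(a)] \(X\) embeds \(R\)-linearly in a finite \(R_L\)-module.
\item[(b)] For every exact sequence \(0\to Y\to W\to X_L\to0\) of
\(R_L\)-modules with \(Y\) finite, some cofinite submodule of \(W\) meets
\(Y\) in zero.
\end{enumerate}

\begin{lemma}\label{lem:good}
Extensions and direct summands of good modules are good.
\end{lemma}

\begin{proof}
Let \(0\to X'\to X\to X''\to0\) be exact with \(X'\) and \(X''\) good. For
(b), let \(W'\subseteq W\) be the preimage of \(X'_L\), and choose a cofinite
submodule \(W_0\subseteq W'\) with \(W_0\cap Y=0\). Then \(W/W_0\) is an
extension of \(X''_L\) by the finite module \(W'/W_0\). So \(W\) has a
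cofinite submodule \(W_1\) with \(W_1\cap W'=W_0\), and \(W_1\cap Y=0\).

For (a), embed \(X'\) and \(X''\) in finite \(R_L\)-modules \(Y'\) and
\(Y''\). Pushing out \(X_L\) along \(X'_L\to Y'\) gives an exact sequence
\(0\to Y'\to W\to X''_L\to0\) and a map \(X\to W\) extending \(X'\to Y'\).
Choose a cofinite submodule \(W_1\subseteq W\) with \(W_1\cap Y'=0\). The
resulting map \(X\to(W/W_1)\oplus Y''\) is injective.

If \(X\oplus X_1\) is good, then (a) for \(X\) is clear. For (b), apply the
hypothesis to \(W\oplus(X_1)_L\) and intersect the submodule it provides with
\(W\).
\end{proof}

\begin{proposition}\label{prop:all}
Assume that \(\I(R)\) is finitely generated or that
\(\dim_{K_P}\Omega_{K_P/C}<\infty\) for every prime \(P\). Then every finitely
generated \(R\)-module is good.
\end{proposition}

\begin{proof}
If not, let \(P\) be maximal among the two-sided ideals that annihilate some
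finitely generated module \(X\) which is not good. Clearly \(P\ne R\). If
\(I\) and \(I'\) were ideals properly containing \(P\) with
\(II'\subseteq P\), then \(I'X\) and \(X/I'X\) would be good, contrary to
Lemma~\ref{lem:good}. So \(P\) is prime, and we use the notation
\(A,S,K,D\) introduced above. By maximality, every finitely generated
\(A\)-module killed by an element of \(S\) is good.

The module \(A\) satisfies (a), since it embeds in \(D\otimes_KL\). Given a
sequence as in (b) for \(A\), take \(c\) and \(W_0\) from
Proposition~\ref{prop:prime}. Then \(W/W_0\) is an extension of \((A/cA)_L\)
by a finite module into which \(Y\) injects. Property (b) for \(A/cA\) now
gives a cofinite submodule of \(W\) meeting \(Y\) in zero. Hence \(A\) is
good.

As \(D\) is simple Artinian, \(S^{-1}X^n\) is a free \(D\)-module for some
\(n\ge1\). Clearing the denominators of a basis gives an injection
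\(A^m\to X^n\) whose cokernel is finitely generated and \(S\)-torsion. Since
\(S\) is central in \(A\), one element of \(S\) kills this cokernel. By
Lemma~\ref{lem:good}, \(X^n\) and then \(X\) are good, a contradiction.
\end{proof}

Under either hypothesis of Proposition~\ref{prop:all}, the module \(R\)
embeds in a finite \(R_L\)-module \(Y\). The \(k\)-algebra map
\(R\to\End_L(Y)\) is then injective. Neither hypothesis involves \(k\), so an
arbitrary ground field may be replaced by its prime field, which is perfect.
Together with Lemma~\ref{lem:necessary}, this gives all three parts of
Theorem~\ref{thm:criterion}.

Part (3) can fail over an imperfect field, even for commutative \(R\). Let
\(F\) be an algebraic closure of \(k=\F_p(t)\), and make
\(F[\varepsilon]/(\varepsilon^2)\) a \(k\)-algebra through
\(t\mapsto t+\varepsilon\). A \(k\)-algebra map to \(M_n(L)\) sends the
element \(t\in F\) to a scalar matrix minus the image of \(\varepsilon\). This
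matrix is a \(p^e\)-th power with \(p^e\ge n\), so it is diagonalizable over
the algebraic closure of \(L\). Thus \(\varepsilon\) maps to zero.

\section{Residue fields, growth and homomorphic images}

The two theorems identify the residue fields that allow a counterexample.

\begin{corollary}\label{cor:residue}
For a field extension \(K/k\), all left Artinian local \(k\)-algebras with
residue field \(K\) are representable if and only if
\(\dim_K\Omega_{K/k}<\infty\).
\end{corollary}

\begin{proof}
Such an algebra is left Noetherian, and it is PI because its commutators lie
in its nilpotent radical. The radical is its only prime, and \(\Omega_{K/C}\)
is a quotient of \(\Omega_{K/k}\). Apply Theorems~\ref{thm:example}
and~\ref{thm:criterion}(2).
\end{proof}

They also identify the ground fields over which finite generation in
Anan'in's theorem can be weakened to finite growth.

\begin{corollary}\label{cor:growth}
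All left Noetherian PI algebras of finite Gelfand--Kirillov dimension over
\(k\) are representable if and only if either \(k\) has characteristic zero,
or \(k\) has characteristic \(p\) and \([k:k^p]<\infty\).
\end{corollary}

\begin{proof}
If \(R\) has Gelfand--Kirillov dimension at most \(d\), then each \(K_P\) has
transcendence degree at most \(d\) over \(k\). In characteristic zero this
bounds \(\dim\Omega_{K_P/k}\) by \(d\). If \([k:k^p]=p^e\), every finitely
generated subextension \(K'\) of \(K_P/k\) has \([K':K'^p]\le p^{d+e}\). So
\(\dim\Omega_{K'/\F_p}\le d+e\), and the bound passes to the direct limit
\(K_P\). In both cases Theorem~\ref{thm:criterion}(2) applies.

If \([k:k^p]=\infty\), take \(K=k^{1/p}\). Then
\(\Omega_{K/k}=\Omega_{K/K^p}\) has infinite dimension. Let \(R\) be the
algebra of Theorem~\ref{thm:example}. A finitely generated subalgebra of \(R\)
has a square-zero ideal of finite codimension over \(k\). An ideal of finite
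codimension in a finitely generated algebra is finitely generated as a
two-sided ideal, so this one has finite dimension. Hence \(R\) is locally
finite-dimensional, and its Gelfand--Kirillov dimension is zero.
\end{proof}

\begin{corollary}\label{cor:images}
Every homomorphic image of a representable left Noetherian algebra is
representable. In particular, the algebra of Theorem~\ref{thm:example} is not
a homomorphic image of any semiprime left Noetherian PI algebra.
\end{corollary}

\begin{proof}
For an ideal \(I\) of \(R\), each map in \(\I(R)\) preserves \(I\), and the
induced \(R\)-linear map \(\I(R)\to\I(R/I)\) is onto. So the first assertion
follows from Theorem~\ref{thm:criterion}(1). A semiprime left Noetherian PI
algebra embeds in a finite product of its prime factor rings. By Posner's
theorem these embed in matrix rings over a common field, so the algebra is
representable.
\end{proof}

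\begingroup
\raggedright
\endgroup
\end{document}
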